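\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{remark}[theorem]{REMARK}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\sS{\mathsf{S}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{High-Energy Estimates and Inverse Scattering for Quantum N-Body Stark Systems with Rough and Long-Range Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ quantum particles in a constant electric field, in dimension $n\ge2$, we prove that the scattering operator determines, with H\"older stability, every measurable potential of decay $|x|^{-\gamma}$, $\gamma>1/2$, acting between particles of nonzero relative charge. No derivative is assumed and the exponent is optimal. For differentiable potentials we give a reconstruction formula that allows long-range decay of any order greater than $1/4$. The decay rates of different pairs need not be related.
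\end{abstract}

\section{Introduction}

We consider inverse scattering for $N\ge2$ particles in $\R^n$, $n\geq 2$, that move in a constant electric field and interact through pair potentials. If the field accelerates two particles differently, their distance grows like $t^2$. The ordinary wave operators then exist for every bounded potential with $|V(x)|\le C|x|^{-\gamma}$, $\gamma>1/2$, however rough \cite{AH,He}. In general they do not exist for $\gamma\le 1/2$ \cite{Oz}.

For $\gamma\le1$, the uniqueness theorems known to us also require decay of $\nabla V$. Adachi and Tsujii \cite{AT} asked for the widest short-range class that is determined by the scattering operator. We show that no condition on the derivatives is needed. We also enlarge the long-range class, and we remove the restriction that links different pairs in the $N$-body theorem of Valencia and Weder \cite{VW}.

Let $m_j,q_j,r_j$ and $\tilde p_j=-i\nabla_{r_j}$ be the masses, charges, positions and momenta, and let $E>0$. The free Hamiltonian $H_0$ is obtained from $\sum_j(\tilde p_j^2/(2m_j)-q_jE\,e_1\cdot r_j)$ by removing the center of mass. It acts in $L^2(\mathbf X)$, where $\mathbf X=\{\sum m_jr_j=0\}$. For $j<k$ put
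\[
x_{jk}=r_k-r_j,\qquad v_{jk}=\tilde p_k/m_k-\tilde p_j/m_j,\qquad a_{jk}=(q_k/m_k-q_j/m_j)Ee_1 ,
\]
so that $e^{itH_0}x_{jk}e^{-itH_0}=x_{jk}+tv_{jk}+t^2a_{jk}/2$. We call the pair \emph{neutral} if $a_{jk}=0$ and \emph{charged} otherwise. We write $\jb x=(1+|x|^2)^{1/2}$ and $p=-i\nabla_x$, and $F(\cdot)$ denotes a spectral projection. All potentials are real.

\begin{definition}
$\V_{vs}$ is the class of potentials that are $\Delta$-bounded with relative bound zero and satisfy
\[
\int_0^\infty\|V\jb p^{-2}F(|x|\ge R)\|\,dR<\infty .
\]
$\V_0$ is the class of sums $V^{vs}+V^l$, where $V^{vs}\in\V_{vs}$, $V^l\in C^4$ tends to zero at infinity and, for some $\epsilon>0$,
\[
|\nabla V^l|\le C\jb x^{-3/2-\epsilon},\qquad |\partial^\beta V^l|\le C\jb x^{-1-|\beta|(1/2+\epsilon)},\quad 2\le|\beta|\le4 .
\]
\end{definition}

\begin{definition}
$\V_E$ is the class of sums $V^{vs}+V^s+V^l$, where $V^{vs}\in\V_{vs}$, $V^s$ is measurable, $V^l\in C^2$ tends to zero at infinity, and
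\begin{equation}\label{VE}
|V^s|\le C\jb x^{-\gamma},\qquad |\partial^\beta V^l|\le C\jb x^{-\gamma_D-|\beta|/2},\quad |\beta|=1,2,
\end{equation}
for some $1/2<\gamma<1$ and $\gamma_D>1/4$. We distinguish two subclasses.

(i) $V\in\V_E^{sr}$ if $V^l=0$ and, for some $0\le\sigma\le1$ with $\sigma<n/2$,
\begin{equation}\label{sr}
|V(x)|\le C|x|^{-\sigma}F(|x|\le1)+C\jb x^{-\gamma}.
\end{equation}

(ii) $V\in\V_E^{reg}$ if $V^s\in C^1$ and $|\nabla V^s|\le C\jb x^{-1-\alpha}$ for some $\alpha>0$.
\end{definition}

Thus $\V_E^{sr}$ contains every bounded measurable potential that decays like $|x|^{-\gamma}$ with $\gamma>1/2$. For $n\ge3$ it also contains the Coulomb potential. We assume that
\begin{equation}\label{pot}
V=\sum_{j<k}V_{jk}(x_{jk}),\qquad V_{jk}\in\V_0\ \text{ for neutral pairs},\quad V_{jk}\in\V_E\ \text{ for charged pairs}.
\end{equation}
By the Faris--Lavine theorem \cite[Section X.5]{RS}, $H_0+V$ is essentially self-adjoint on $C_0^\infty$. Let $H$ be its closure. Given a splitting of each $V_{jk}$, the Dollard wave and scattering operators of the free channel are
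\begin{gather*}
W^D_\pm=\text{s-}\!\!\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}\tilde U_D(t),\qquad S^D=(W^D_+)^*W^D_-,\\
\tilde U_D(t)=\exp\Big(-i\sum_{j<k}\int_0^tV^l_{jk}(sv_{jk}+s^2a_{jk}/2)\,ds\Big).
\end{gather*}
The limits exist by Lemma \ref{cook}. If all $V^l_{jk}$ vanish, $S^D$ is the ordinary scattering operator.

\begin{theorem}\label{main}
Let $V^{(1)},V^{(2)}$ be as in \eqref{pot}, with Dollard scattering operators $S^D_1,S^D_2$, and fix a pair $(j,k)$.
\begin{enumerate}
\item Suppose that the pair is neutral, or that $V^{(1)}_{jk},V^{(2)}_{jk}$ are both in $\V_E^{sr}$, or both in $\V_E^{reg}$. If $S^D_1=S^D_2$, then $V^{(1)}_{jk}=V^{(2)}_{jk}$.
\item If the pair is neutral or $V^{(1)}_{jk}\in\V_E^{reg}$, then $V^{(1)}_{jk}$ can be reconstructed from $S_1^D$.
\item If the pair is charged and $V^{(1)}_{jk},V^{(2)}_{jk}\in\V_E^{sr}$, then for $g\in C_0^\infty(\R^n)$ and $0<\theta<1-1/(2\gamma)$,
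\[
\Big|\int\big(V^{(1)}_{jk}-V^{(2)}_{jk}\big)g\,dx\Big|\le C\|S^D_1-S^D_2\|^\theta .
\]
Here $C$ depends only on $g$, $\theta$, $n$, the reduced mass, $a_{jk}$ and the constants in \eqref{sr}.
\end{enumerate}
In particular, $S^D$ determines the total potential if the hypothesis of item 1 holds for every pair.
\end{theorem}

\begin{remark}
Weder \cite{We} proved uniqueness for $N$ bodies with $\gamma>3/4$ and a condition on $\nabla V^s$, by the method of Enss and Weder \cite{EW}. For two bodies, Nicoleau \cite{Ni} reached $\gamma>1/2$ for symbols when $n\ge3$. Adachi and Maehara \cite{AM} treated $n\geq2$, $\alpha>1/2$, and long-range parts with $|\partial^\beta V^l|\le C\jb x^{-\gamma_0-\mu|\beta|}$, $|\beta|\leq 2$, where $\gamma_0\le1/2$ and $\gamma_0+\mu>1$. Their class is contained in $\V_E^{reg}$.

Valencia and Weder \cite{VW} extended \cite{AM} to $N$ bodies. When neutral and charged pairs coexist, they assume that the neutral long-range forces decay with an exponent $\gamma_1>3-4(\gamma_0+\mu)/3$. Theorem \ref{main} contains their uniqueness and reconstruction theorem without this assumption.

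The two-body conditions were relaxed in \cite{AFI}. Ishida \cite{Is} stated uniqueness for all $\alpha>0$, but a gap in that proof is pointed out in \cite{AT}. The best results we know are those of Adachi and Tsujii \cite{AT}. They require $\gamma_D>3/8$, and either $\alpha>1/4$, or $\alpha>0$ together with second derivatives of $V^s$ that are $O(|x|^{-5/4-\epsilon})$. The class $\V_E^{reg}$ contains all of these, and $\V_E^{sr}$ has no derivative condition at all. Both cases of Theorem \ref{main} are therefore new already for $N=2$.
\end{remark}

\begin{remark}
We do not prove uniqueness in the whole of $\V_E$. What remains open is a pair potential that combines a rough $V^s$ with a long-range part, or with singularities not covered by \eqref{sr}. In $\V_E^{sr}$ we have stability but no explicit inversion formula. Unlike \cite{VW}, we give no convergence rate in the reconstruction formula.
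\end{remark}

In Section 2 we recover each two-body scattering operator from $S^D$. The other particles are made fast, as in \cite{EW}, but the velocity of the chosen pair is kept fixed. The result is a form of the cluster property \cite{Hu}; for a related reduction without a field see \cite{Va}. We then treat $\V_E^{reg}$ by a high-velocity limit with two commutators instead of one.

Section 3 deals with $\V_E^{sr}$. There the available bound on the second Born term, $O(v^{2-4\gamma})$, can be far larger than the signal, which is of order $v^{-1}$. The key observation is that averages of the first Born term over Galilean transformations control the off-shell matrix elements of the potential. This bounds the higher terms for the difference of two potentials by a small multiple of the first term, and we can iterate.

\section{Reconstruction Formulae}

We write $A\lesssim B$ for $A\le CB$. Scalar products are linear in the first argument, and $\epsilon>0$ is small and fixed. We use two standard estimates \cite{En,EW}. If $Y=tp+y$ with $y\in\R^n$, differentiation of $f(\theta x+Y)$ in $\theta$ gives
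\begin{equation}\label{bch}
\|(f(x+Y)-f(Y))\phi\|\lesssim\|\nabla f\|_\infty\||x|\phi\|+|t|\,\|\Delta f\|_\infty\|\phi\| .
\end{equation}
If $g\in C_0^\infty(|p|<1)$, $\kappa>0$ and $r\ge2\kappa|t|$, nonstationary phase gives
\begin{equation}\label{nsp}
\|F(|x|\ge r+r')e^{-itp^2/2}g(p/\kappa)F(|x|\le r')\|\le C_M(\kappa r)^{-M}\quad\text{for all }M.
\end{equation}
For velocities $w_j\perp e_1$ with $\sum m_jw_j=0$, put $B_w=\exp(i\sum m_jw_j\cdot r_j)$ and $w_{jk}=w_k-w_j$.

\begin{lemma}\label{cook}
Let $\hat\Phi\in C_0^\infty$ and $c>0$. There are $t_0>0$ and $b\in L^1(\R)$ such that
\[
\Big\|\frac d{dt}e^{itH}e^{-itH_0}\tilde U_D(t)B_w\Phi\Big\|\le b(t),\qquad |t|\ge t_0,
\]
for every $w$ such that $|v_{jk}+w_{jk}|\ge c$ on $\operatorname{supp}\hat\Phi$ for all neutral pairs.
\end{lemma}

\begin{proof}
We may suppose that $c\le|a_{jk}|/4$ for the charged pairs. By a partition of unity we may also suppose that each $v_{jk}$ varies by less than $c/20$ on $\operatorname{supp}\hat\Phi$. Put
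\[
Y_{jk}=t(v_{jk}+w_{jk})+t^2a_{jk}/2,\qquad X_{jk}=x_{jk}+Y_{jk},\qquad \Phi_t=B_w^*\tilde U_D(t)B_w\Phi .
\]
The norm to be estimated is at most $\sum_{j<k}\|(V_{jk}(X_{jk})-V^l_{jk}(Y_{jk}))\Phi_t\|$.

Let $\nu=1$ for a neutral pair and $\nu=2$ for a charged pair. The first component of $Y_{jk}$ does not depend on $w$. So there is $t_0\geq1$, independent of $w$, such that $|Y_{jk}|\ge c|t|^\nu$ on $\operatorname{supp}\hat\Phi$ for $|t|\ge t_0$. In the region $|x|\geq c|t|^\nu/4$, the first and second derivatives of $V^l_{jk}$ are $O(|t|^{-3/2-\epsilon})$ and $O(|t|^{-2-\epsilon})$. Differentiating the phase of $\Phi_t$ in momentum space, we obtain
\[
\||x_{jk}|\Phi_t\|\lesssim|t|^{1/2-\epsilon},\qquad \||x_{jk}|^2\Phi_t\|\lesssim|t|^{1-\epsilon}.
\]

Fix a pair and drop its indices. By the second bound, the part of $\Phi_t$ in $|x|\ge c|t|/8$ has norm $O(|t|^{-1-\epsilon})$. Applying \eqref{nsp} to the other part gives
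\begin{equation}\label{tail}
\|F(|X|\le c|t|^\nu/2)\Phi_t\|\lesssim|t|^{-1-\epsilon}.
\end{equation}
The same holds for $\jb p^2\Phi_t$, where $p$ is the relative momentum of the pair. Since $X$ and $p$ are canonically conjugate,
\[
\|(V^{vs}+V^s)(X)\Phi_t\|\lesssim\|V^{vs}\jb p^{-2}F(|x|\ge c|t|/2)\|+|t|^{-1-\epsilon},
\]
which is integrable.

Finally, multiply $V^l$ by a smooth cutoff in $x/|t|^\nu$ that vanishes for $|x|\le c|t|^\nu/4$ and equals one for $|x|\ge c|t|^\nu/2$. By \eqref{tail} this causes an error $O(|t|^{-1-\epsilon})$. The new function satisfies the above derivative bounds on all of $\R^n$; in the neutral case this uses $|V^l|\lesssim\jb x^{-1/2-\epsilon}$. Hence \eqref{bch} bounds its contribution by $C|t|^{-1-\epsilon}$.
\end{proof}

With $w=0$, the lemma shows that $W_\pm^D$ exist. Number the particles so that the pair of interest is $(1,2)$. In Jacobi coordinates based on this pair,
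\[
L^2(\mathbf X)=L^2(\R^n)\otimes\mathcal H',\qquad H_0=h_0\otimes I+I\otimes H_0' .
\]
Let $h=h_0+V_{12}$, and let $\mathsf W_\pm$ and $\sS$ be the two-body Dollard wave and scattering operators of $h$. Choose $d_j\perp e_1$ with $\sum m_jd_j=0$ and $d_1=d_2$, and with $d_j\ne d_k$ for all other pairs.

\begin{theorem}\label{red}
As $\rho\to\infty$, $B_{\rho d}^*W^D_\pm B_{\rho d}\to\mathsf W_\pm\otimes I$ strongly. Consequently
\begin{equation}\label{cluster}
\text{\rm w-}\!\!\lim_{\rho\to\infty}B_{\rho d}^*\,S^DB_{\rho d}=\sS\otimes I .
\end{equation}
\end{theorem}

\begin{proof}
Let $\hat\Phi\in C_0^\infty$ be supported away from $v_{12}=0$. By Lemma \ref{cook}, the limits that define $W^D_\pm B_{\rho d}\Phi$ are uniform in large $\rho$. It is therefore enough to let $\rho\to\infty$ at a fixed time $T$.

The $V^l_{jk}$ are bounded and vanish at infinity. So $B_{\rho d}^*\tilde U_D(T)B_{\rho d}$ converges strongly to the modifier of the pair $(1,2)$ alone.

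Let $H_{12}=h\otimes I+I\otimes H_0'$, and note that $B_{\rho d}$ acts only in $\mathcal H'$. For Schwartz functions $\phi,\phi'$, Duhamel's formula gives
\[
\|(e^{iTH}-e^{iTH_{12}})e^{-iTH_0}B_{\rho d}(\phi\otimes\phi')\|\le\sum_{(j,k)\ne(1,2)}\Big|\int_0^T\|V_{jk}(x_{jk}+t\rho d_{jk})\,\xi(t)\otimes e^{-itH_0'}\phi'\|\,dt\Big|,
\]
where $\xi(t)=e^{i(T-t)h}e^{-iTh_0}\phi$. Use as coordinates $x_{12}$ and the positions of the particles $k\ge3$ relative to the center of mass of $(1,2)$. In each term, $x_{jk}$ is the $k$-th coordinate minus a linear function of the others. Now $V_{jk}(x+y)\jb p^{-2}$ is bounded uniformly in $y$ and tends strongly to zero as $|y|\to\infty$. So the integrands are uniformly bounded and tend to zero for $t\ne0$. Hence
\[
B_{\rho d}^*e^{iTH}e^{-iTH_0}B_{\rho d}\to e^{iTh}e^{-iTh_0}\otimes I
\]
strongly, and the theorem follows.
\end{proof}

From now on the pair is charged. After a dilation, a reflection and a change of time scale we may take
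\[
h_0=p^2/2-x_1\quad\text{in }L^2(\R^n),
\]
and we write $V$ for the pair potential.

\begin{theorem}\label{rec}{\rm(Reconstruction formula)}
Let $V\in\V_E^{reg}$, let $\omega\ne\pm e_1$ be a unit vector, and let $\hat\phi,\hat\psi\in C_0^\infty$. Put $\phi_v=e^{iv\omega\cdot x}\phi$ and $\psi_v=e^{iv\omega\cdot x}\psi$. Then
\begin{equation}\label{formula}
\lim_{v\to\infty}v\,([[\sS,p_1],p_1]\phi_v,\psi_v)=i\int_{-\infty}^\infty\big((\partial_1^2V)(x+\tau\omega)\phi,\psi\big)\,d\tau ,
\end{equation}
where the commutators are forms and $\partial_1^2V$ is a distribution.
\end{theorem}

\begin{proof}
\emph{Step 1: regularization.} Following H\"ormander \cite{Ho}, we mollify $V^l$ at scale $R^{1/4}$ on each dyadic shell $|x|\sim R$, using an even mollifier, and patch the results. This gives a bounded smooth function $D$ with
\[
|D-V^l|\lesssim\jb x^{-3/4-\epsilon},\qquad|\nabla(D-V^l)|\lesssim\jb x^{-1-\epsilon}.
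\]
Let $G$ be a mollification of $V^s+V^l-D$ at scale one. Then $V^0=V-G-D$ belongs to $\V_{vs}$, and
\begin{equation}\label{GD}
\begin{gathered}
|G|\lesssim\jb x^{-1/2-\epsilon},\qquad|\partial^\beta G|\lesssim\jb x^{-1-\epsilon}\quad(|\beta|\ge1),\\
|\nabla D|\lesssim\jb x^{-3/4-\epsilon},\qquad|\nabla^2D|\lesssim\jb x^{-5/4-\epsilon},\qquad|\partial^\beta D|\lesssim\jb x^{-3/2-\epsilon}\quad(|\beta|\ge3).
\end{gathered}
\end{equation}

Put $y(t)=v\omega t+t^2e_1/2$ and $K=\jb{y(t)}$. Then $K\gtrsim1+v|t|+t^2$, so $\int K^{-a}dt=O(v^{1-2a})$ for $1/2<a<1$. In the frame that moves along $y(t)$, the free and the full dynamics are generated by $p^2/2$ and $p^2/2+V(x+y(t))$.

Take $\chi\in C_0^\infty(|x|<1/2)$ equal to one for $|x|\le1/4$, and set
\[
W^G=\chi(x/K)G(x+y),\quad W^D=\chi(x/K)D(x+y),\quad W=W^G+W^D,\quad \E=V(x+y)-W .
\]
The functions $W^G,W^D$ satisfy \eqref{GD} uniformly in $x$, with $K$ in place of $\jb x$. Hence $\Theta_t(p)=\int_0^tW^D(s,sp)\,ds$ satisfies
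\begin{equation}\label{Theta}
|\nabla\Theta_t|+|\nabla^2\Theta_t|\lesssim\jb t^{1/2-2\epsilon},\qquad|\nabla^3\Theta_t|\lesssim\jb t^{1-2\epsilon}.
\end{equation}

For $p$ in a compact set and $v$ large, $W^D(s,sp)=D(sp+y(s))$. Put
\[
\theta_\pm(p)=\int_0^{\pm\infty}(D-V^l)(sp+y(s))\,ds,\qquad\phi'=e^{i\theta_-(p)}\phi,\qquad\psi'=e^{i\theta_+(p)}\psi .
\]
Both $\theta_\pm$ and $\nabla\theta_\pm$ tend to zero locally uniformly as $v\to\infty$. So $\phi'\to\phi$ and $\psi'\to\psi$, with $\||x|\phi'\|$ and $\||x|\psi'\|$ bounded. With $U_0(t)=e^{-itp^2/2}e^{-i\Theta_t(p)}$, the incoming and outgoing Dollard evolutions in the moving frame are asymptotic to $U_0(t)\phi'$ and $U_0(t)\psi'$.

\emph{Step 2: localization.} Let $U(t,s)$ be the propagator of $p^2/2+W$, and put $u_T(t)=U(t,T)U_0(T)\phi'$. By \eqref{bch} and \eqref{Theta},
\[
\|(W(t,x+tp)-W^D(t,tp))e^{-i\Theta_t}\phi'\|\lesssim K^{-1/2-\epsilon}.
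\]
Therefore $u=\lim_{T\to-\infty}u_T$ exists, and $\sup_t\|u(t)-U_0(t)\phi'\|=O(v^{-2\epsilon})$. All derivatives of $W$ of positive order are $O(K^{-3/4})$. So Gronwall's inequality gives $\|\jb p^Mu(t)\|\le C_M$, uniformly in $t$ and $v$.

To control the position we evaluate the phase at $x/t$, as in Yafaev \cite{Y80}. For $|t|\ge1$ let $\xi(t)=x-tp-(\nabla\Theta_t)(x/t)$. In its Heisenberg derivative the terms $t\nabla W^D$ cancel, leaving
\[
t\nabla W^G+t^{-2}(\nabla^2\Theta_t)(x/t)\,(x-tp)+\tfrac i2t^{-2}(\nabla\Delta\Theta_t)(x/t).
\]
Applied to $u_T$, this has norm at most $C|t|^{-1-2\epsilon}(1+\|\xi u_T\|)$. At the initial time we have $\|(x-Tp-\nabla\Theta_T(p))u_T(T)\|=\|x\phi'\|$. Applying \eqref{bch} to $f=(\nabla\Theta_T)(\cdot/T)$ then gives $\|\xi(T)u_T(T)\|\le C$. On $|t|\le1$ the derivative of $x-tp$ is $t\nabla W$, which is bounded. Gronwall's inequality and the limit $T\to-\infty$ now yield
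\[
\|(x-tp)u(t)\|\lesssim\jb t^{1/2-2\epsilon}\lesssim K^{1/4-\epsilon}.
\]

Cut off the momenta $|p|\gtrsim K^{\epsilon/4}$, which changes $\jb p^2u$ by $O(K^{-1})$. The remaining part of $e^{itp^2/2}\jb p^2u$ has first moment $O(K^{1/4-\epsilon/2})$. Split it at $|x|=K/8$ and use \eqref{nsp}, noting that $|t|\lesssim K^{1/2}$. The same argument applies without $\jb p^2$, so
\begin{equation}\label{loc}
\|F(|x|\ge K/4)\jb p^mu(t)\|\lesssim K^{-3/4-\epsilon/2},\qquad m=0,2 .
\end{equation}
Define $w$ in the same way, from $\psi'$ and $T\to+\infty$. It satisfies the same estimates.

\emph{Step 3: the limit.} The function
\[
\varrho(r)=\|V^0\jb p^{-2}F(|x|\ge r)\|+\|F(|x|\ge r)V^0\jb p^{-2}\|
\]
is decreasing and integrable \cite[Section XI.17]{RS}. The operator $\E-V^0(x+y)$ is bounded and supported in $|x|\ge K/4$. Splitting at $|x|=K/4$ and using \eqref{loc}, we get
\begin{equation}\label{Euw}
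\|\E u\|+\|\E w\|\lesssim\varrho(K/2)+K^{-3/4-\epsilon/2},\qquad|(\E u,w)|\lesssim\varrho(K/2)+K^{-3/2}.
\end{equation}
In particular $\int(\|\E u\|+\|\E w\|)dt=O(v^{-1/2-\epsilon})$.

Let $\mathbf u$ be the solution for the full potential with the same incoming asymptotics as $u$. Then $\|\mathbf u-u\|\le\int\|\E u\|dt$ and $\frac d{dt}(\mathbf u,w)=-i(\mathbf u,\E w)$. Thus
\begin{equation}\label{duh}
(\sS\phi_v,\psi_v)=(\Sigma\phi',\psi')-i\int(\E u,w)\,dt+O(v^{-1-2\epsilon}),
\end{equation}
where $(\Sigma\phi',\psi')=\lim_{T\to\infty}(U_0(T)^*U(T,-T)U_0(-T)\phi',\psi')$.

The operators $U_0$ and $e^{i\theta_\pm}$ commute with $p_1$, and $[U(t,s),p_1]=\int_s^tU(t,r)\,\partial_1W\,U(r,s)\,dr$. We use this twice, together with $(\int\|\nabla W\|_\infty dt)^2=O(v^{-1-4\epsilon})$, to obtain
\[
([[\Sigma,p_1],p_1]\phi',\psi')=i\int(\partial_1^2W\,u,w)\,dt+O(v^{-1-4\epsilon}).
\]
Apply \eqref{duh} to each of the three terms of the double commutator, and substitute $t=\tau/v$. For fixed $\tau$, $y\to\tau\omega$. Also $u\to\phi$ and $w\to\psi$ in $L^2$, and hence in $H^2$ by the momentum bounds. By \eqref{Euw} and $|\partial_1^2W|\lesssim K^{-1-\epsilon}$, dominated convergence applies. Since $W+\E=V(x+y)$, the limit is \eqref{formula}.
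\end{proof}

\section{High-Energy Estimates for Rough Potentials}

In this section all potentials satisfy \eqref{sr}, and $\delta=\gamma-1/2$. The operator $\sS$ commutes with $h_0$. We denote its fibers, the scattering matrices, by $\sS(\lambda)$, $\lambda\in\R$. Statements about fibers hold for almost every $\lambda$.

We use norms of Agmon--H\"ormander type \cite{AgH}, adapted to the field. Put
\[
\Lambda=2+|\lambda|,\qquad L_R=(R+\Lambda)^{1/2},\qquad T_R=R/L_R .
\]
Thus $T_R$ is the order of the time that a particle of energy $\lambda$ can spend in $|x|\le R$. Let $R$ run over the powers of two with $R\ge\Lambda^{-1/2}$, and let $R_*$ be the smallest of them. Put $\Omega_{R_*}=\{|x|\le R_*\}$ and $\Omega_R=\{R/2<|x|\le R\}$ for $R>R_*$. With $\|u\|_R=\|F(|x|\le R)u\|$, define
\[
\|f\|_X=\sum_RT_R^{1/2}\|f\|_{L^2(\Omega_R)},\qquad\|u\|_Y=\sup_RT_R^{-1/2}\|u\|_R+\|(h_0-\lambda)u\|_X .
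\]
Then $|(f,u)|\le\|f\|_X\|u\|_Y$. We write $R_0^\pm=(h_0-\lambda\mp i0)^{-1}$. We fix an even $\chi\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$.

\begin{lemma}\label{res}
Uniformly in $\lambda\in\R$ and $r\ge1$,
\begin{gather}
\|R_0^\pm f\|_Y\lesssim\|f\|_X,\qquad\|\nabla u\|_R\lesssim L_RT_R^{1/2}\|u\|_Y,\label{r1}\\
\|F(|x|\le1)Vu\|_X\lesssim\Lambda^{-1/2}\log\Lambda\,\|u\|_Y,\qquad\|F(|x|>r)Vu\|_X\lesssim(r+\Lambda)^{-\delta}\|u\|_Y .\label{r2}
\end{gather}
\end{lemma}

\begin{proof}
Since $R^{-1}\le L_R$, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|\nabla u\|_R\lesssim L_R\|u\|_{2R}+L_R^{-1}\|(h_0-\lambda)u\|_{2R}.
\end{equation}
This implies the gradient bound, because $\|f\|\lesssim\Lambda^{1/2}\|f\|_X$ and $L_RT_R^{1/2}\ge1$. Hardy's inequality (Sobolev's, if $n=2$) then gives
\[
\|Vu\|_{R_*}\lesssim R_*^{-1}\|u\|_{R_*}+\|\nabla u\|_{R_*}\lesssim\Lambda^{1/2}T_{R_*}^{1/2}\|u\|_Y .
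\]
So $\Omega_{R_*}$ contributes $O(\Lambda^{-1/2})\|u\|_Y$ to $\|Vu\|_X$. Any other $\Omega_R$ contributes at most $T_R\sup_{\Omega_R}|V|\,\|u\|_Y$. Summation gives \eqref{r2}.

It remains to prove
\begin{equation}\label{RR}
N(R,R'):=\|F(|x|\le R)R_0^\pm F(|x|\le R')\|\lesssim(T_RT_{R'})^{1/2}.
\end{equation}
At fixed transverse momentum $p_\perp$, $R_0^\pm$ is the one-dimensional Stark resolvent at energy $\mu=\lambda-p_\perp^2/2$. Its kernel is a product of Airy functions, and is bounded by $C\jb{x_1+\mu}^{-1/4}\jb{x_1'+\mu}^{-1/4}$. Moreover,
\[
\int_{-R}^R\jb{x_1+\mu}^{-1/2}dx_1\lesssim R\,(R+\jb\mu)^{-1/2}.
\]
This proves \eqref{RR} for $\lambda\le2$. It also shows that $N(R,R')\lesssim(RR')^{1/4}$ for all $\lambda$.

For $\lambda>2$ put $\chi_j=\chi(2\sqrt{n/\lambda}\,p_j)$ and write
\[
1=\prod_{j\ge2}\chi_j+\sum_{j\ge2}(1-\chi_j)\prod_{2\le i<j}\chi_i .
\]
In the first term $\mu\ge\lambda/2$, and we use the Airy bound. In the $j$-th term we write $h_0=p_j^2/2+h'$ and diagonalize $h'$. The one-dimensional kernel of $(1-\chi_j)(p_j^2/2-z)^{-1}$ is $O(\lambda^{-1/2})$, uniformly in $z\notin\R$. Indeed, for $|z|\ge c\lambda$ this holds for the resolvent itself, and for $|z|\le c\lambda$ with $c$ small the symbol has $L^1$ norm $O(\lambda^{-1/2})$. Hence $N(R,R')\lesssim(RR'/\Lambda)^{1/2}$.

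These two bounds give \eqref{RR} if $R,R'\le2\Lambda$ or $R,R'\ge\Lambda$. By duality only the case $R\le\Lambda\le R'$ is left. Let $u=R_0^\pm f$ with $f$ supported in $|x|\le R'$, and put $\tilde u=\chi(|x|/\Lambda)u$. The first bound and \eqref{cacc} give $\|(h_0-\lambda)\tilde u\|\lesssim(R'/\Lambda)^{1/4}\|f\|$. Since $\tilde u=R_0^\pm(h_0-\lambda)\tilde u$, the second bound gives $\|u\|_R\lesssim R^{1/2}(R'/\Lambda)^{1/4}\|f\|$, which is \eqref{RR}.
\end{proof}

Let $\F_0(\lambda)$ be the spectral representation of $h_0$, so that $2\pi i\F_0^*\F_0=R_0^+-R_0^-$. By Lemma \ref{res}, $\|\F_0^*f\|_Y\lesssim\|f\|$, and $R_0^\pm V$ has norm $O(\Lambda^{-\delta})$ in $Y$. For large $|\lambda|$, the standard stationary formula \cite{Yj,Y92} therefore reads
\begin{equation}\label{stat}
\sS(\lambda)=I-2\pi i\,\F_0(\lambda)V(I+R_0^+V)^{-1}\F_0(\lambda)^* ,
\end{equation}
where the inverse is a Neumann series.

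For $Q$ satisfying \eqref{sr}, the Born term $Z_Q(\lambda)=2\pi\F_0Q\F_0^*$ has norm $O(\Lambda^{-\delta})$. By Plancherel's theorem these are the fibers of the operator $Z_Q$ given by
\[
(Z_Q\phi,\psi)=\int_{-\infty}^\infty(Q\phi_t,\psi_t)\,dt,\qquad\phi_t=e^{-ith_0}\phi .
\]
The same fact for $|Q|$ shows that the integral converges absolutely in $(t,x)$.

Let $\tau_{a,b}=e^{-iap_1}e^{ibx_1}$ and $\Pi_\rho=F(|h_0-\lambda|\le\rho)$. Put $\varphi(k)=\chi(k)-\chi(2k)$. For $\kappa>0$ define the function $Q_\kappa=\varphi(-i\partial_1/\kappa)Q$.

\begin{lemma}\label{avg}
There is $m\in\mathcal S(\R^2)$ such that for all $\lambda\in\R$, $\kappa,\rho>0$ and $\phi,\psi\in\operatorname{Ran}\Pi_\rho$,
\begin{equation}\label{average}
(Q_\kappa\phi,\psi)=\rho\iint m(a,b)\,\big(Z_Q\,\tau_{a/\kappa,\,\rho b/\kappa}\phi,\ \tau_{a/\kappa,\,\rho b/\kappa}\psi\big)\,da\,db .
\end{equation}
\end{lemma}

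\begin{proof}
Take $\zeta\in\mathcal S(\R)$ with $\int\zeta(t)e^{it\nu}dt=1$ for $|\nu|\le3$. Since $\varphi\in C_0^\infty(\R\setminus\{0\})$, the formula
\[
\iint m(a,b)e^{i(ka+k'b)}\,da\,db=\varphi(k)\zeta(k'/k)
\]
defines a Schwartz function $m$. It satisfies
\[
\iint m(a,b)\,Q\big(x+\kappa^{-1}(a+\rho bt)e_1\big)\,da\,db=\zeta(\rho t)Q_\kappa(x).
\]
From $e^{ith_0}xe^{-ith_0}=x+tp+t^2e_1/2$ we get
\[
(Z_Q\tau_{a,b}\phi,\tau_{a,b}\psi)=\int\big(Q(x+(a+bt)e_1)\phi_t,\psi_t\big)\,dt .
\]
By Fubini's theorem, the right side of \eqref{average} equals $\rho\int\zeta(\rho t)(Q_\kappa\phi_t,\psi_t)\,dt$. The function $t\mapsto(Q_\kappa\phi_t,\psi_t)$ is bounded and has spectrum in $[-2\rho,2\rho]$. So this integral is its value at $t=0$.
\end{proof}

The transformations in \eqref{average} can move a state to low energy, where $Z_Q$ is not small. The next lemma shows that this is rare on average.

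\begin{lemma}\label{energy}
Let $0<\beta<1/2$ and $\phi=F(|h_0|\ge\Lambda/4)\phi$. Uniformly in $A,B>0$,
\[
\iint|m(a,b)|\,\|\jb{h_0}^{-\beta/2}\tau_{Aa,Bb}\phi\|^2\,da\,db\lesssim\Lambda^{-\beta}\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\tau_{a,b}^*h_0\tau_{a,b}=h_0+bp_1+b^2/2-a$, and $|m|\lesssim\jb a^{-2}\jb b^{-3}$. The inequality $\int\jb a^{-2}\jb{\nu-Aa}^{-\beta}da\lesssim\jb\nu^{-\beta}$ holds uniformly in $A$ and disposes of $a$. The function $\jb b^{-3}$ is dominated by a summable combination of centered Gaussian densities. So it suffices to bound $(M\phi,\phi)$ uniformly in $B$, where $M$ is the mean of $\jb{h_0+bp_1+b^2/2}^{-\beta}$ over a centered Gaussian variable $b$ of variance $B^2$.

Write $\jb\nu^{-\beta}=\int k(t)e^{it\nu}dt$. The Bessel kernel satisfies $|k|+|tk'|\lesssim|t|^{\beta-1}e^{-|t|/2}$. Since $e^{it(h_0+bp_1)}=e^{itb(p_1+t/2)}e^{ith_0}$,
\[
M=\int k(t)\,g(t,p_1+t/2)\,e^{ith_0}\,dt,
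\]
where, with $d=1-itB^2$,
\[
g(t,s)=\mathbb E\,e^{it(bs+b^2/2)}=d^{-1/2}\exp\big(-t^2s^2B^2/(2d)\big).
\]
If $q=t^2s^2B^2/|d|^2$, then $|g|=|d|^{-1/2}e^{-q/2}$ and $|t\partial_tg|\lesssim(1+q|d|)|g|$. Hence, uniformly in $s$,
\[
|g|\le|d|^{-1/2},\qquad|t\partial_tg|\lesssim1+|t|^{1/2}B,\qquad|\partial_sg|\le|t|\,\mathbb E|b|\le|t|B .
\]

If $B^2\ge\Lambda$, the first bound and $\beta<1/2$ give $\|M\|\lesssim B^{-2\beta}\le\Lambda^{-\beta}$.

Let $B^2\le\Lambda$. The region $|t|\le1/\Lambda$ contributes $O(\Lambda^{-\beta})$ to $M$. On the rest we integrate by parts, using $e^{ith_0}\phi=-i\partial_te^{ith_0}h_0^{-1}\phi$. The resulting contribution to $M\phi$ has norm at most
\[
C\Big(\Lambda^{1-\beta}+\int_{1/\Lambda}^\infty\big[t^{\beta-2}(1+t^{1/2}B)+Bt^\beta e^{-t/2}\big]dt\Big)\|h_0^{-1}\phi\|\lesssim\Lambda^{-\beta}\|\phi\| .\qedhere
\]
\end{proof}

We can now pass from exact free waves to all of $Y$. We do this by a dyadic decomposition in $h_0-\lambda$, a device familiar from Bourgain's $X^{s,b}$ spaces.

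\begin{prop}\label{bil}
Let $0<\beta<1/2$ and $\eta\ge0$. Suppose that $\|Z_Q(\nu)\|\lesssim\eta+\jb\nu^{-\beta}$ for $\nu\in\R$. Then, for large $|\lambda|$,
\[
|(Qu,w)|\lesssim(\eta+\Lambda^{-\beta})(\log\Lambda)^3\,\|u\|_Y\|w\|_Y .
\]
\end{prop}

\begin{proof}
Let $\|u\|_Y=\|w\|_Y=1$ and $\varepsilon=\eta+\Lambda^{-\beta}$. By \eqref{r2}, the part of $Q$ in $|x|\le1$ satisfies both the hypothesis and the conclusion. So we may assume that $Q$ vanishes there, and then $|Q|\lesssim\jb x^{-\gamma}$. Lemmas \ref{avg} and \ref{energy} and the Schwarz inequality give
\begin{equation}\label{key}
\|\Pi_\rho Q_\kappa\Pi_\rho\|\lesssim\varepsilon\rho,\qquad\kappa>0,\quad0<\rho\le\Lambda/4 .
\end{equation}

Take a smooth partition $\sum\chi_R^2=1$ on $|x|\ge1$, where $R=1,2,4,\dots$ and $\chi_R$ is supported in $R/2\le|x|\le2R$. Put $u_R=\chi_Ru$ and $w_R=\chi_Rw$, so that $(Qu,w)=\sum_R(Qu_R,w_R)$. By \eqref{r1}, and because $L_R/R=1/T_R$,
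\begin{equation}\label{uR}
\|u_R\|\lesssim T_R^{1/2},\qquad\|\nabla u_R\|\lesssim L_RT_R^{1/2},\qquad\|(h_0-\lambda)u_R\|\lesssim T_R^{-1/2}.
\end{equation}
The same holds for $w_R$. The terms with $R>\Lambda^{1/\delta}$ add up to $O(\Lambda^{-1})$. There are $O(\log\Lambda)$ other terms. Fix one of them and write $T=T_R$.

For a power of two $\ell$, decompose
\begin{equation}\label{LP}
Q=\chi(-i\ell\partial_1)Q+\sum_{1/\ell<\kappa\le\ell}Q_\kappa+\big(1-\chi(-i\partial_1/\ell)\big)Q ,
\end{equation}
where $\kappa$ runs over powers of two. The first function is $O(\ell^{-\gamma})$, so it contributes $O(\ell^{-\gamma}T)$. The last contributes at most $C\ell^{-1}\|\partial_1(u_R\overline{w_R})\|_{L^1}\lesssim R/\ell$. We take $\ell$ comparable to a large fixed power of $\Lambda$. Then both contributions are $O(\Lambda^{-1})$, and the sum over $\kappa$ has $O(\log\Lambda)$ terms.

Let $I$ be the least integer with $2^I/T>\Lambda/4$. Since $T\gtrsim\Lambda^{-1/2}$, we have $1\le I\lesssim\log\Lambda$. Write $u_R=\sum_{i=0}^Iu^i$, where
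\[
u^0=\Pi_{1/T}u_R,\qquad u^i=(\Pi_{2^i/T}-\Pi_{2^{i-1}/T})u_R\quad(0<i<I),\qquad u^I=(1-\Pi_{2^{I-1}/T})u_R .
\]
Decompose $w_R$ in the same way. By \eqref{uR}, $\|u^i\|+\|w^i\|\lesssim2^{-i}T^{1/2}$. We use \eqref{key} if $\max(i,j)<I$. Otherwise we use $\|Q_\kappa\|_\infty\lesssim1\lesssim\varepsilon2^I/T$. In both cases
\[
|(Q_\kappa u^i,w^j)|\lesssim\varepsilon\,2^{\max(i,j)}\,2^{-i-j}=\varepsilon\,2^{-\min(i,j)} .
\]
The sum over $i,j$ is $O(\varepsilon\log\Lambda)$. Summing over $\kappa$ and $R$ finishes the proof.
\end{proof}

\begin{theorem}\label{two}
Let $V_1,V_2\in\V_E^{sr}$, with two-body scattering operators $\sS_1,\sS_2$, and let $Q=V_1-V_2$.
\begin{enumerate}
\item If $\|\sS_1(\lambda)-\sS_2(\lambda)\|=o(|\lambda|^{-1/2})$ as $\lambda\to\pm\infty$, then $Q=0$.
\item For $\phi,\psi\in\mathcal S(\R^n)$ and $0<\theta<1-1/(2\gamma)$, we have $|(Q\phi,\psi)|\le C\|\sS_1-\sS_2\|^\theta$. The constant depends on the potentials only through the constants in \eqref{sr}.
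\end{enumerate}
\end{theorem}

In item 1, $o$ cannot be replaced by $O$. Indeed, \eqref{RR} and \eqref{stat} give $\sS(\lambda)-I=O(|\lambda|^{-1/2})$ for every bounded potential of compact support.

\begin{proof}
Put $\eta=0$ for item 1 and $\eta=\|\sS_1-\sS_2\|$ for item 2. In both cases $\|\sS_1(\lambda)-\sS_2(\lambda)\|\lesssim\eta+\Lambda^{-1/2}$.

\emph{Step 1: iteration.} For unit vectors $f,g$ and large $|\lambda|$, let
\[
u_0=\F_0^*f,\quad w_0=\F_0^*g,\quad u=(I+R_0^+V_1)^{-1}u_0,\quad w=(I+R_0^-V_2)^{-1}w_0 .
\]
Then $\|u-u_0\|_Y+\|w-w_0\|_Y\lesssim\Lambda^{-\delta}$. The identity
\[
V_1(I+R_0^+V_1)^{-1}-V_2(I+R_0^+V_2)^{-1}=(I+V_2R_0^+)^{-1}Q(I+R_0^+V_1)^{-1}
\]
and \eqref{stat} give $((\sS_1(\lambda)-\sS_2(\lambda))f,g)=-2\pi i(Qu,w)$. On the other hand, $(Z_Q(\lambda)f,g)=2\pi(Qu_0,w_0)$.

Suppose that the hypothesis of Proposition \ref{bil} holds for some $\beta$. Applying the proposition to $(Q(u-u_0),w)$ and $(Qu_0,w-w_0)$, we find
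\begin{equation}\label{boot}
\|\sS_1(\lambda)-\sS_2(\lambda)+iZ_Q(\lambda)\|\lesssim\Lambda^{-\delta}(\log\Lambda)^3(\eta+\Lambda^{-\beta}).
\end{equation}
So the hypothesis holds for every exponent below $\min(\beta+\delta,1/2)$. It holds initially with $\beta=\delta$. Any given $\beta<1/2$ is therefore reached in finitely many steps. One more use of \eqref{boot} shows that, for every $1/2<\gamma'<\gamma$,
\begin{equation}\label{final}
\|Z_Q(\lambda)\|\lesssim\|\sS_1(\lambda)-\sS_2(\lambda)\|+\eta+\Lambda^{-\gamma'} .
\end{equation}

\emph{Step 2: inversion of the Born term.} For $\phi\in\mathcal S$ and $J\ge1$, put $\phi^J=\chi(h_0/J)\chi(p_2/J)\phi$. In momentum space, multiplication by $\exp i(p_1^3/6+p_1p_\perp^2/2)$ preserves $\mathcal S$ and transforms $h_0$ into $-i\partial_{p_1}$. Hence $\phi^J-\phi=O(J^{-M})$ in $\mathcal S$ for every $M$.

For $v\ge1$, the vector $e^{ivx_2}\phi^J$ lies in $\operatorname{Ran}\Pi_\rho$ with $\lambda=v^2/2$ and $\rho=4Jv$. We apply \eqref{average} to $e^{ivx_2}\phi^J$ and $e^{ivx_2}\psi^J$. Its left side is $(Q_\kappa\phi^J,\psi^J)$. With $a'=a/\kappa$ and $b'=\rho b/\kappa$, conjugation by $\tau_{a',b'}e^{ivx_2}$ turns $h_0$ into
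\[
\Xi=\tfrac12(v^2+b'^2)+\big(h_0+b'p_1+vp_2-a'\big).
\]
For $\kappa\ge1/v$, Chebyshev's inequality gives
\[
\|F(\Xi\le v^2/4)\phi^J\|\lesssim\frac{v+|b'|+|a'|}{v^2+b'^2}\lesssim\frac{1+|a|}v ,
\]
and likewise for $\psi^J$. Since $Z_Q$ is bounded and commutes with $h_0$, it follows that
\begin{equation}\label{inv}
|(Q_\kappa\phi^J,\psi^J)|\lesssim Jv\Big(\operatorname*{ess\,sup}_{\nu\ge v^2/4}\|Z_Q(\nu)\|+v^{-2}\Big),\qquad\kappa\ge1/v .
\end{equation}

The function $s\mapsto(Q(x+se_1)\phi^J,\psi^J)$ is $O(\jb s^{-\gamma})$ and has a bounded derivative, uniformly in $J$. So by \eqref{LP},
\begin{equation}\label{sum}
(Q\phi^J,\psi^J)=\sum_{1/\ell<\kappa\le\ell}(Q_\kappa\phi^J,\psi^J)+O(\ell^{-\gamma}).
\end{equation}

In the case of item 1, \eqref{final} shows that the right side of \eqref{inv} tends to zero as $v\to\infty$. Thus every term of the sum in \eqref{sum} vanishes. Letting $\ell\to\infty$ and then $J\to\infty$, we get $Q=0$.

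For item 2 we may assume that $\eta>0$ is small. Take $v/2<\ell\le v$ and $J=v^{\epsilon}$, with $\epsilon$ as small as we like. Then \eqref{final}, \eqref{inv} and \eqref{sum} give
\[
|(Q\phi,\psi)|\lesssim v^{\epsilon}\log v\,\big(v\eta+v^{1-2\gamma'}\big)+v^{-\gamma}.
\]
We choose $v=\eta^{-1/(2\gamma')}$ with $\gamma'$ close to $\gamma$. As $2\gamma'-1<\gamma$, the result follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We may take $(j,k)=(1,2)$. By \eqref{cluster}, $S^D$ determines the two-body operator $\sS$, and
\[
\|\sS_1-\sS_2\|\le\|S^D_1-S^D_2\| .
\]

For a neutral pair, $h_0$ has no field. The two-body theorem of Enss and Weder \cite{EW} (see also \cite{VW} with $N=2$) states that any Dollard scattering operator of a potential in $\V_0$ determines that potential, and gives a method of reconstruction.

For $\V_E^{sr}$, items 1 and 3 follow from Theorem \ref{two}, with $\phi=g$ and $\psi=1$ on $\operatorname{supp}g$.

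For $\V_E^{reg}$ we invert \eqref{formula} as in \cite{EW,VW}. Let $f(z)=(V(x+z)\phi,\psi)$ for $z$ in the plane spanned by $e_1$ and $e_2$. In the notation of the proof of Theorem \ref{rec},
\[
|\partial_1^2f(z)|\lesssim\varrho(|z|/2)+\jb z^{-1-\epsilon}.
\]
So $\partial_1^2f$ is continuous, integrable on lines, and square integrable on the plane. Formula \eqref{formula}, applied to translates of $\phi$ and $\psi$, gives its integral over every line that is not parallel to $e_1$. Inversion of the Radon transform \cite{Hel} yields $\partial_1^2f$. Since $f$ and $\partial_1f$ vanish at infinity, two integrations yield $f(0)=(V\phi,\psi)$. As $\hat\phi,\hat\psi\in C_0^\infty$ are arbitrary, this determines $V$ almost everywhere. \qed

\begin{thebibliography}{99}
\bibitem{AFI} T. Adachi, Y. Fujiwara and A. Ishida, On multidimensional inverse scattering in time-dependent electric fields, Inverse Problems 29 (2013), 085012.
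\bibitem{AM} T. Adachi and K. Maehara, On multidimensional inverse scattering for Stark Hamiltonians, J. Math. Phys. 48 (2007), 042101.
\bibitem{AT} T. Adachi and Y. Tsujii, On multidimensional inverse scattering under the Stark effect, Hiroshima Math. J. 54 (2024), 319--358.
\bibitem{AgH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976), 1--38.
\bibitem{AH} J. E. Avron and I. W. Herbst, Spectral and scattering theory of Schr\"odinger operators related to the Stark effect, Comm. Math. Phys. 52 (1977), 239--254.
\bibitem{En} V. Enss, Propagation properties of quantum scattering states, J. Funct. Anal. 52 (1983), 219--251.
\bibitem{EW} V. Enss and R. Weder, The geometrical approach to multidimensional inverse scattering, J. Math. Phys. 36 (1995), 3902--3921.
\bibitem{Hel} S. Helgason, The Radon Transform, 2nd ed., Birkh\"auser, 1999.
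\bibitem{He} I. W. Herbst, Unitary equivalence of Stark Hamiltonians, Math. Z. 155 (1977), 55--70.
\bibitem{Ho} L. H\"ormander, The existence of wave operators in scattering theory, Math. Z. 146 (1976), 69--91.
\bibitem{Hu} W. Hunziker, Cluster properties of multiparticle systems, J. Math. Phys. 6 (1965), 6--10.
\bibitem{Is} A. Ishida, Inverse scattering in the Stark effect, Inverse Problems 35 (2019), 105010.
\bibitem{Ni} F. Nicoleau, Inverse scattering for Stark Hamiltonians with short-range potentials, Asymptot. Anal. 35 (2003), 349--359.
\bibitem{Oz} T. Ozawa, Non-existence of wave operators for Stark effect Hamiltonians, Math. Z. 207 (1991), 335--339.
\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics, Vols. II and III, Academic Press, 1975 and 1979.
\bibitem{VW} G. D. Valencia and R. Weder, High-velocity estimates and inverse scattering for quantum N-body systems with Stark effect, J. Math. Phys. 53 (2012), 102105; arXiv:1103.6182.
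\bibitem{Va} A. Vasy, Geometry and analysis in many-body scattering, arXiv:math/0210226.
\bibitem{We} R. Weder, Multidimensional inverse scattering in an electric field, J. Funct. Anal. 139 (1996), 441--465.
\bibitem{Y80} D. R. Yafaev, Wave operators for the Schr\"odinger equation, Theoret. and Math. Phys. 45 (1980), 992--998.
\bibitem{Y92} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., 1992.
\bibitem{Yj} K. Yajima, Spectral and scattering theory for Schr\"odinger operators with Stark effect, J. Fac. Sci. Univ. Tokyo Sect. IA 26 (1979), 377--390.
\end{thebibliography}

\end{document}
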